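# Viscous Flow in a 1D Spin-Polarized Fermi Gas Beyond Leading Order: Exact Spectral Functions from the Excluded Volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bulk viscosity spectral function of the one-dimensional spin-polarized Fermi gas has been calculated to leading order in the coupling or in the fugacity. We obtain it exactly, at every density, temperature and frequency, for two interacting gases of finite range: fermions with a hard core, and the same fermions tuned to a p-wave resonance. The thermodynamic limit is proved directly from the Kubo formula, and it has no Drude peak. The same formula gives the viscosity of the zero-range p-wave gas through fourth order in the scattering length, two orders beyond earlier work, at all temperatures and frequencies.

---

***Introduction.—*** The bulk viscosity of a quantum gas measures its departure from scale invariance [1]. In one dimension (1D) it also probes integrability, since extra conservation laws can prevent the stress from relaxing. Its frequency dependence is difficult to obtain even in solvable models, because it involves off-diagonal matrix elements between thermal eigenstates.

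Maki and Zhang [2] studied the zero-range p-wave Fermi gas with scattering length $\ell$. At low temperature and leading order in the interaction they found $\zeta(\omega)\propto\ell^2\omega\coth(\omega/4T)$. Tanaka and Nishida [3] obtained the $O(\ell^2)$ term at all temperatures, as well as the leading terms near resonance and at small fugacity. The density correlator of the dual Bose gas was computed to the same order in $\ell$ in Ref. [4]. Nishida [5] then showed that a Drude peak appears at higher orders. At arbitrary coupling, generalized hydrodynamics (GHD) predicts the zero-frequency limit of the regular part [6–8], but not its frequency dependence.

Here we determine the whole spectral function nonperturbatively for fermions with a hard core, both without resonance and on resonance. We use the classic mapping of hard rods to point particles [9]. That mapping has also given the classical transport coefficients [10] and, recently, the exact quantum dynamical structure factor [11]. The latter encodes $\zeta(\omega)$ in its small-momentum expansion, but to our knowledge the viscosity has not been extracted from it. Our approach is to show that the total stress maps onto a *two-body* operator of an ideal gas. We then apply this observation to the zero-range gas.

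***The Bulk Viscosity for the Spin-Polarized Fermi Gas.—*** We set $\hbar=m=k_B=1$ and $\beta=1/T$. Consider $N$ identical fermions on a ring of length $L$, with density $n=N/L$. The gaps $r_j=x_{j+1}-x_j$ between neighbours cannot be smaller than a core diameter $d\ge0$, and

$$
H=-\frac12\sum_j\partial_j^2,\qquad \psi+\ell\,\partial_r\psi=0\quad\text{at } r_j=d. \tag{1}
$$

Here $\partial_r=(\partial_{j+1}-\partial_j)/2$. For $d=0$ this is the zero-range gas of Refs. [2,12], which is stable for $\ell<0$. For $\ell=0$ it is the hard-core gas. For $1/\ell=0$ the odd-wave phase shift obeys $k\cot\delta=k\tan kd$, which describes a resonance with effective range $2d$.

Let $\Pi$ be the spatial integral of the stress, defined through momentum conservation. The Kubo formula for the real part of the viscosity is [5,13]

$$
\zeta_{N,L}(\omega)=\frac{\pi}{L}\,\frac{1-e^{-\beta\omega}}{\omega}\sum_{\alpha,\alpha'}\frac{e^{-\beta E_\alpha}}{\mathrm{Tr}\,e^{-\beta H}}\,|\delta\Pi_{\alpha'\alpha}|^2\,\delta(\omega+E_\alpha-E_{\alpha'}). \tag{2}
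$$

In $\delta\Pi=\Pi-\langle\Pi\rangle-\kappa(H-\langle H\rangle)$, the constant $\kappa$ minimizes the thermal variance of the diagonal elements. Diagonal and degenerate terms are kept in Eq. (2), so it includes any Drude peak.

All our results are expressed through one function:

$$
\boxed{\;\mathcal Z(\omega)=\frac{1-na}{2\pi^2}\,\frac{1-e^{-\beta\omega}}{\omega}\int dQ\,dk\,dk'\;G(k,k')^2\,f_{\frac Q2+k}\,f_{\frac Q2-k}\,\bar f_{\frac Q2+k'}\,\bar f_{\frac Q2-k'}\;\delta(\omega+k^2-k'^2)\;} \tag{3}
$$

The occupations are $f_p=[e^{\beta(p^2/2-\mu)}-\eta]^{-1}$ and $\bar f_p=1+\eta f_p$. They describe an ideal gas at the rescaled density

$$
\int\frac{dp}{2\pi}f_p=n_*\equiv\frac{n}{1-na}.
$$

The excluded length $a$, the statistics $\eta$ and the amplitude $G$ are as follows.

| Case | $a$ | $\eta$ | $G(k,k')$ |
|---|---|---|---|
| (i) hard core, $\ell=0$ | $d$ | $-1$ | $d\,kk'$ |
| (ii) resonant hard core, $1/\ell=0$ | $d$ | $+1$ | $d\,(k^2+k'^2)/2$ |
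| (iii) zero range, $d=0$, $\ell<0$ | $\ell$ | $-1$ | $\ell\,kk'/\sqrt{(1+\ell^2k^2)(1+\ell^2k'^2)}$ |

**Result 1.** *In cases (i) and (ii), for every $T>0$ and $0<nd<1$, $\zeta_{N,L}\to\mathcal Z$ in the thermodynamic limit. The convergence holds against every continuous test function of compact support. The function $\mathcal Z$ is continuous, so there is no Drude peak.*

**Result 2.** *In case (iii), at each $N\ge3$, $L$ and $T>0$, and against continuously differentiable test functions of compact support,*

$$
\zeta_{N,L}=\mathcal Z_{N,L}+R\,\delta(\omega)+O(\ell^5).
$$

*Here $\mathcal Z_{N,L}$ is an explicit ideal-gas sum whose thermodynamic limit is $\mathcal Z$, and $0\le R\le O(\ell^2/L)+O(\ell^6)$.*

Both are proved in the supplementary materials (SM). Result 2 is perturbative in the usual sense: we expand at finite size and then take the large-system limit. We do not prove that the remainders in $\ell$ are uniform in $L$.

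Expanding Eq. (3) for the zero-range gas gives

$$
\zeta=\ell^2Z+\ell^3\,n\,(n\partial_n-1)Z+\ell^4\Big(\tfrac12n^4\partial_n^2Z-Y\Big)+O(\ell^5). \tag{4}
$$

The functions $Z$ and $Y$ are Eq. (3) with $a=0$, $\eta=-1$, and with $G^2=k^2k'^2$ and $G^2=k^2k'^2(k^2+k'^2)$, respectively. Derivatives are taken at fixed $T$ and $\omega$. The first term is the result of Ref. [3], and the other two are new.

We begin the analysis of Eq. (3) at low temperature, in cases (i) and (iii). For $T\to0$ at fixed $\omega/T$,

$$
\zeta(\omega)\simeq A\,\omega\coth\frac{\omega}{4T},\qquad
A_{\rm (i)}=\frac{nd^2}{4\pi},\qquad
A_{\rm (iii)}=\frac{n\ell^2}{4\pi}\left[1-2\pi^2n^2\ell^2+O(\ell^3)\right]. \tag{5}
$$

The line shape found perturbatively in Ref. [2] is therefore exact for the hard-core gas at every density below close packing. Our leading coefficient agrees with Ref. [3]. It is twice the one in the supplementary materials of the preprint [2].

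At $T\to0$ the spectrum at all $\omega>0$ is a single integral. With $k_F=\pi n_*$ and $k'=\sqrt{k^2+\omega}$,

$$
\zeta(\omega)=\frac{4(1-na)}{\pi^2\omega}\int_0^{k_F}dk\,\frac{G(k,k')^2}{k'}\,\max\{0,\min(k_F-k,\;k'-k_F)\}. \tag{6}
$$

On resonance, the finite range is the only source of scale breaking, a mechanism discussed in Ref. [14]. For case (ii) the static viscosity grows logarithmically on cooling:

$$
\zeta(0)=\frac{n^3d^2}{\pi(1-nd)^2}\left[\ln\frac{n_*^2}{T}+O(1)\right],\qquad T\ll n_*^2. \tag{7}
$$

This contribution survives at $1/\ell=0$, where the $\ell^{-2}T^{-4}$ term of Refs. [2,3] vanishes.

At high temperature, $T\gg n_*^2$, the integrals give modified Bessel functions of $y=|\omega|/2T$:

$$
\zeta(\omega)\simeq\frac{2n^2d^2}{1-nd}\sqrt{\frac T\pi}\;\sinh y\times
\begin{cases}K_1(y), & \text{(i)}\\ K_1(y)+yK_0(y), & \text{(ii).}\end{cases} \tag{8}
$$

For $y\ll1$ the spectrum is flat, matching the $\delta(t)$ current correlations of classical rods [10].

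***Comparison to Generalized Hydrodynamics and Perturbation Theory.—*** In cases (i) and (ii), Eq. (3) gives

$$
\zeta(0)=\frac{(1-nd)\,d^2}{16\pi^2T}\int dp\,dp'\;|p-p'|^3\,f_p\bar f_p\,f_{p'}\bar f_{p'}. \tag{9}
$$

This is the value predicted by the GHD Onsager matrix [6]. Result 1 thus proves that prediction for these two gases at all temperatures. It also gives the approach to the static limit, which is not analytic:

$$
\zeta(\omega)-\zeta(0)=-\eta\,\frac{(1-nd)\,d^2}{8\pi^2T}\;\omega^2\ln|\omega|\int dp\,(f_p\bar f_p)^2+O(\omega^2). \tag{10}
$$

The singularity comes from pairs of nearly equal velocity. It is the frequency-space signature of a $t^{-3}$ tail in the stress autocorrelation.

Three comparisons test the zero-range formula.

1. Ref. [7] obtained $\zeta(0)=T(n\partial_n\ln\mathcal K)^2/4v$ from GHD at low temperature, where $\mathcal K$ is the Luttinger parameter and $v=\pi n/\mathcal K$. The known expansion $\mathcal K=(1-n\ell)^2+\frac23\pi^2n^3\ell^3+O(\ell^4)$ [15] reproduces $4TA_{\rm (iii)}$, including the vanishing $\ell^3$ term and the $\ell^4$ term. Likewise, $\mathcal K=(1-nd)^2$ reproduces $4TA_{\rm (i)}$.
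2. At second order in the fugacity, Eq. (3) equals the virial result of Ref. [3] for every $\ell<0$.
3. Ref. [5] found numerically that the Drude weight has no $O(\ell^4)$ term and expected it to begin at $O(\ell^6)$. The bound on $R$ shows analytically that all lower orders are finite-size effects.

***Discussions.—*** Ref. [2] argued that integrability is compatible with a finite bulk viscosity, while Ref. [5] found a Drude peak in the zero-range gas. Our results show what decides between these outcomes.

When the phase shift is linear in momentum, the stress of an eigenstate depends only on its particle number, momentum and energy. The other conserved quantities then cannot support a Drude peak, and the viscosity is finite and positive at every $T>0$. In the zero-range gas the phase shift first departs from linearity at order $\ell^3$, so the peak first can appear at order $\ell^6$.

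An exact spectral function for the zero-range gas at arbitrary $\ell$ remains open. We also note that the effective range in case (ii) has the opposite sign to that of confinement-induced resonances [16], so Eq. (7) is not a quantitative prediction for them.

---

## Supplementary Materials

### Stress Tensor of the Spin-Polarized Fermi Gas

We work in the ordered region, with $x_{N+1}=x_1+L$, and normalize wave functions there. Antisymmetry and periodicity require

$$
\psi(x_2,\dots,x_N,x_1+L)=(-1)^{N-1}\psi(x_1,\dots,x_N).
$$

We write $\int_j=\int d^Nx\,\delta(r_j-d)$ for the integral over the $j$th contact face. All eigenfunctions used below are finite sums of plane waves, so integration by parts is allowed.

For eigenfunctions $\psi=\psi_\alpha$ and $\bar\psi'=\psi_{\alpha'}^*$, define

$$
J_j=\frac{\bar\psi'\partial_j\psi-\psi\,\partial_j\bar\psi'}{2i},\qquad
t_{jl}=\tfrac14\left(\partial_j\bar\psi'\partial_l\psi+\partial_l\bar\psi'\partial_j\psi-\bar\psi'\partial_j\partial_l\psi-\psi\,\partial_j\partial_l\bar\psi'\right).
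$$

The Schrödinger equation gives $i(E_{\alpha'}-E_\alpha)J_j+\sum_l\partial_lt_{jl}=0$.

On a face, the mixed normal–tangential components of $t$ vanish. This follows by inserting the boundary condition (1) and its tangential derivative. The normal–normal component is

$$
F=\partial_r\bar\psi'\,\partial_r\psi-\tfrac12\left(\bar\psi'\partial_r^2\psi+\psi\,\partial_r^2\bar\psi'\right).
$$

Multiply the conservation law by a periodic test function $u(x_j)$, sum over $j$ and integrate:

$$
i(E_{\alpha'}-E_\alpha)\sum_j\int u(x_j)J_j=\sum_j\int u'(x_j)\,t_{jj}+\sum_j\int_j\,[u(x_{j+1})-u(x_j)]\,F.
$$

This is the local law $\partial_tJ+\partial_x\Pi=0$. The stress consists of $t_{jj}$, located at the particles, and the force $F$, transmitted along the segment of length $d$ between touching particles.

We integrate the stress over the ring and use Green's identity in the form

$$
\sum_j\int t_{jj}=2E_\alpha\delta_{\alpha'\alpha}-\sum_j\int_j\bar\psi'\partial_r\psi .
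$$

This yields

$$
\Pi_{\alpha'\alpha}=2E_\alpha\delta_{\alpha'\alpha}+\sum_j\int_j\left(d\,F-\bar\psi'\partial_r\psi\right). \tag{S1}
$$

For $d=0$, Eq. (S1) is the contact relation of Refs. [2,3]. In cases (i) and (ii) the term $\bar\psi'\partial_r\psi$ vanishes.

### Reduction to an Ideal Gas

Consider cases (i) and (ii), where $a=d$. Separate the centre of mass $X$ by writing $\psi\propto e^{iPX}\varphi(r_1,\dots,r_N)$, with $P=2\pi M/L$ and $M\in\mathbb Z$. Then $E=P^2/2N+E_{\rm int}$.

The internal kinetic energy is a constant-coefficient operator in the gaps. The cyclic condition becomes

$$
\varphi(r_2,\dots,r_N,r_1)=(-1)^{N-1}e^{-2\pi iM/N}\varphi(r_1,\dots,r_N).
$$

The shift $s_j=r_j-a$ maps the gaps onto the simplex $s_j\ge0$, $\sum_js_j=L_*\equiv L-Na$. It leaves the kinetic operator, the boundary condition and the cyclic condition unchanged.

For each $M$, the internal problem is therefore unitarily equivalent to that of point particles on a ring of length $L_*$:

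- In case (i) these are ideal fermions with momenta in $(2\pi/L_*)\mathbb Z$.
- In case (ii) they are ideal bosons with momenta in $(2\pi/L_*)(\mathbb Z+\frac{N-1}2)$.

**The stress.** Let $h$ and $h'$ be functions of the relative momentum of the touching pair, odd for fermions and even for bosons. Each face borders two orderings of the particles. The sum of face integrals is thus the pair operator $2\sum_{j<l}h'^\dagger\delta(x_j-x_l)\,h$. For ideal-gas states $\Psi$ and $\Psi'$ this means

$$
\sum_j\int_j\overline{h'\Psi'}\;h\Psi=\langle\Psi'|V[\bar h'(k')h(k)]|\Psi\rangle,\qquad
V[G]=\frac1{L_*}\sum_{Q,k,k'}G(k,k')\,c^\dagger_{\frac Q2+k'}c^\dagger_{\frac Q2-k'}c_{\frac Q2-k}c_{\frac Q2+k}. \tag{S2}
$$

In case (i) only the first term of $F$ survives, and in case (ii) only the second. Equation (S1) therefore becomes

$$
\Pi=2H+V[G], \tag{S3}
$$

with $G$ as in the table. Here $V$ acts on the internal states and conserves $M$.

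**Diagonal elements.** In both cases $G(k,k)=ak^2$. For a state with occupied momenta $p_j$,

$$
V_{\alpha\alpha}=\frac a{L_*}\sum_{j<l}(p_j-p_l)^2=\frac{2aN}{L_*}E_{\rm int}.
$$

It follows that

$$
\Pi_{\alpha\alpha}=\frac{2L}{L_*}E_\alpha-\frac{a}{L_*}P^2. \tag{S4}
$$

### Calculation of the Bulk Viscosity in the Thermodynamic Limit

**Thermal weights.** The internal problem depends only on $M$ modulo $N$. Summing over the centre-of-mass motion, each internal state has weight $e^{-\beta E_{\rm int}}\Theta_L(M)$. Poisson summation gives

$$
\Theta_L(M)=\sum_{j\in\mathbb Z}e^{-\frac{2\pi^2\beta N}{L^2}\left(j+\frac MN\right)^2}=\frac{L}{\sqrt{2\pi\beta N}}\left[1+O\!\left(e^{-TL^2/2N}\right)\right], \tag{S5}
$$

uniformly in $M$. The ideal gas has the same weights with $L$ replaced by $L_*$. Hence the two normalized distributions of internal states agree up to a uniform factor $1+O(e^{-cN})$, for some $c>0$.

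Given the internal state, $P$ has Gaussian weight $e^{-\beta P^2/2N}$ on a lattice of spacing $2\pi n$. Thus $\langle P^4\rangle=O(N^2)$.

**Diagonal terms.** Since $\kappa$ minimizes the variance, replacing it by $2L/L_*$ gives an upper bound. By Eq. (S4), the terms $\alpha'=\alpha$ in Eq. (2) have total weight at most

$$
\frac{\pi\beta a^2}{LL_*^2}\langle P^4\rangle=O(a^2/L). \tag{S6}
$$

They vanish in the thermodynamic limit.

**Off-diagonal terms.** These involve only internal matrix elements and differences of internal energies. They are nonnegative, so by Eq. (S5) we may evaluate them in the canonical ideal gas.

An off-diagonal term moves a pair $p_{1,2}=Q/2\pm k$ to $p_{3,4}=Q/2\pm k'$, at frequency $\omega=k'^2-k^2$. If the two pairs shared a momentum, they would coincide. Different off-diagonal moves therefore lead to different states and do not interfere.

For four distinct modes with occupations $n_i$, Eq. (S2) gives

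$$
|V_{\alpha'\alpha}|^2=\frac{16\,G^2}{L_*^2}\,n_1n_2(1+\eta n_3)(1+\eta n_4). \tag{S7}
$$

To average Eq. (S7), view the canonical ensemble as a grand-canonical one conditioned on the particle number. Choose its chemical potential so that the mean number is $N$. This chemical potential converges to $\mu$, and $\mu<0$ for bosons because the 1D ideal Bose gas does not condense.

Conditioning multiplies the joint probability of the occupations of at most four given modes by

$$
\mathcal R=\frac{\mathrm{Prob}\left(\text{the other modes hold }N-\sum_in_i\right)}{\mathrm{Prob}\left(\text{all modes hold }N\right)}.
$$

The grand-canonical occupations are independent Bernoulli or geometric variables. A number of order $L_*$ of them have variance bounded away from zero. The characteristic function of either sum in $\mathcal R$ is therefore bounded by $e^{-cL_*\phi^2}$ for $|\phi|\le\pi$.

After centring and rescaling $\phi$ by $L_*^{-1/2}$, both characteristic functions tend to the same Gaussian. Removing four modes changes the cumulants only by $O(1)$. Fourier inversion then shows that $\mathcal R$ is uniformly bounded and tends to one at fixed $n_i$, uniformly in the choice of modes.

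By dominated convergence,

$$
\langle n_1n_2(1+\eta n_3)(1+\eta n_4)\rangle=f_{p_1}f_{p_2}\bar f_{p_3}\bar f_{p_4}\,[1+o(1)],
$$

uniformly in the modes. Bosonic terms with $p_1=p_2$ or $p_3=p_4$ are controlled by the same bound on $\mathcal R$. They contain one fewer momentum sum and contribute $O(1/L)$.

The sum over unordered pairs is $\frac14\sum_{p_1p_2p_3}$. The summand decays as a Gaussian in $p_1$ and $p_2$, and the test function restricts $|k'^2-k^2|$. The Riemann sum therefore converges to

$$
\frac\pi L\cdot\frac14\cdot\frac{16}{L_*^2}\cdot\frac{L_*^3}{(2\pi)^3}\int dQ\,dk\,dk'\,(\cdots)=\frac{1-na}{2\pi^2}\int dQ\,dk\,dk'\,(\cdots).
$$

This is Eq. (3). The set $k^2=k'^2$ has measure zero, so no weight accumulates at $\omega=0$. Continuity follows from Eq. (S12) below. This proves Result 1.

The calculation of the off-diagonal terms used only the parity, continuity and polynomial growth of $G$. It applies unchanged to $a<0$ and to the amplitude of case (iii).

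### Bulk Viscosity for the Zero-Range Gas

Set $d=0$, $b=-\ell>0$, $L_*=L+Nb$ and $\theta(k)=\arctan(bk)$. Equation (S1) reads

$$
\Pi=2H+\ell\,C,\qquad C_{\alpha'\alpha}=\sum_j\int_j\partial_r\bar\psi'\,\partial_r\psi.
$$

We use the following standard result [12,17]. A complete orthogonal set of eigenfunctions is labelled by $N$ distinct integers $I_j$ and given by

$$
\psi=\sum_{\sigma\in S_N}\mathrm{sgn}(\sigma)\exp\Big[i\sum_j\lambda_{\sigma j}x_j+i\sum_{j<l}\theta\big(\tfrac{\lambda_{\sigma l}-\lambda_{\sigma j}}2\big)\Big], \tag{S8}
$$

$$
\lambda_jL+2\sum_l\theta\big(\tfrac{\lambda_j-\lambda_l}2\big)=2\pi I_j. \tag{S9}
$$

The roots $\lambda_j$ are real and unique, and $E=\sum_j\lambda_j^2/2$. For even $N$, the usual half-integer bosonic quantum numbers are shifted to integers by a Galilean boost.

Let $\Lambda=1+\max_j|I_j|$. In the next three steps, $O(b^p)$ means a bound by $b^p$ times a polynomial in the values of $\Lambda$ for the states involved, at fixed $N$ and $L$.

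**Energies.** We have $|\theta(k)-bk|\le b^3|k|^3/3$. Replacing $\theta(k)$ by $bk$ in Eq. (S9) gives the solution

$$
\lambda_j^0=p_j+bP/L_*,\qquad p_j=2\pi I_j/L_*.
$$

The Jacobian of Eq. (S9) is $L$ times the identity plus a positive semidefinite matrix. Hence $\lambda_j=\lambda_j^0+O(b^3)$, and

$$
E=E^0+O(b^3),\qquad E^0=P^2/2N+E_{\rm int}(\{p_j\}).
$$

This is the spectrum of case (i) with $a=\ell$.

**Norms.** Linearizing $\theta$ in Eq. (S8) shifts $x_j$ to $x_j+b(2j-N-1)/2$. Up to $O(b^3)$, the internal wave function is then the Slater determinant $\Psi$ with momenta $p_j$, evaluated at the gaps $s_j=r_j+b$.

The physical simplex is the ideal simplex with layers of thickness $b$ removed. In those layers $\Psi=O(b)$. The norms of $\psi$ and $\Psi$ therefore agree up to $O(b^3)$.

**Matrix elements.** On the face $r_j=0$, combine the two terms of Eq. (S8) that differ by exchange of the touching pair. Their dependence on $r_j$ is $2i\sin[kr_j+\theta(k)]$, whose derivative at contact is $2ik/\sqrt{1+b^2k^2}$.

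Keep this factor exactly. The remaining phases are symmetric under the exchange, and we linearize them. With the centre-of-mass factor removed, the result is

$$
\partial_r\psi\big|_{r_j=0}=(h\Psi)\big|_{s_j=0}+O(b^3),\qquad h(k)=\frac{ik}{\sqrt{1+b^2k^2}}. \tag{S10}
$$

Here $s_{j\pm1}=r_{j\pm1}+3b/2$, and $s_l=r_l+b$ for all other $l\ne j$. These gaps again add up to $L_*$.

The physical face is thus the ideal face with layers of thickness $O(b)$ removed along its edges. On an edge, $\Psi$ vanishes on two intersecting faces, so its gradient vanishes. Since $h\Psi=\partial_r\Psi+O(b^2)$, we have $h\Psi=O(b)$ in the layers. Restoring them changes the face integral by $O(b^3)$.

Equation (S2) now gives

$$
\Pi_{\alpha'\alpha}=2E_\alpha\delta_{\alpha'\alpha}+V[G]_{\alpha'\alpha}+O(b^4), \tag{S11}
$$

with the amplitude $G$ of case (iii).

**Thermal sums.** The error in the norm is at most a constant times $b^3\Lambda^3$. For small $b$, the estimates above therefore hold for normalized states whenever $\Lambda\le b^{-1/2}$.

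The other states are negligible, for two reasons.

- Since $|\theta|<\pi/2$, Eq. (S9) gives $c_1\Lambda^2-c_2\le E\le c_3\Lambda^2$, uniformly for small $b$. Bounds of the same form hold for $E^0$.
- The energy is $E_\alpha=\frac12\int|\nabla\psi_\alpha|^2+bC_{\alpha\alpha}$. The Cauchy–Schwarz inequality then gives $|\ell C_{\alpha'\alpha}|^2\le E_\alpha E_{\alpha'}$.

The test function bounds $|E_{\alpha'}-E_\alpha|$. Terms in which either state has $\Lambda>b^{-1/2}$ thus contribute $O(e^{-c/b})$. In the remaining terms, the Boltzmann factor makes all polynomial error bounds summable.

Define $\mathcal Z_{N,L}$ as the off-diagonal part of Eq. (2), evaluated with the energies $E^0$ and the matrix elements of $V[G]$. These elements are $O(b)$ and carry an error $O(b^4)$. Frequencies and thermal weights carry errors $O(b^3)$. The off-diagonal part of $\zeta_{N,L}$ therefore equals $\mathcal Z_{N,L}+O(b^5)$. By the previous section, $\mathcal Z_{N,L}\to\mathcal Z$.

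Finally, $G(k,k)=\ell k^2+O(b^3)$, so Eq. (S4) holds with $a=\ell$ up to $O(b^3)$. The estimate $\langle P^4\rangle=O(N^2)$ used only Galilean invariance and remains valid. The diagonal weight $R$ is thus at most twice the bound (S6) plus $O(b^6)$. This proves Result 2.

To obtain Eq. (4), use

$$
G^2=\ell^2k^2k'^2\left[1-\ell^2(k^2+k'^2)+O(\ell^4)\right]
$$

and Taylor-expand $(1-n\ell)\,Z\big(n/(1-n\ell)\big)$.

### Calculation of the Low- and High-Temperature Limits

Put $w_p=(f_p\bar f_p)^{1/2}$, $\epsilon=k^2$ and $\epsilon'=k'^2=\epsilon+|\omega|$. Using $f_p/\bar f_p=e^{-\beta(p^2/2-\mu)}$, Eq. (3) becomes

$$
\mathcal Z(\omega)=(1-na)\,\frac{\sinh(\beta\omega/2)}{\pi^2\omega}\int_0^\infty d\epsilon\,\frac{G^2}{\sqrt{\epsilon\epsilon'}}\,\Phi(\epsilon,\epsilon'), \tag{S12}
$$

$$
\Phi(\epsilon,\epsilon')=\int dQ\;w_{\frac Q2+k}\,w_{\frac Q2-k}\,w_{\frac Q2+k'}\,w_{\frac Q2-k'}.
$$

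For $T>0$, $\Phi$ is smooth, symmetric and exponentially decaying. The substitution $\bar\epsilon\equiv(\epsilon+\epsilon')/2=\frac12|\omega|\cosh t$ gives $d\epsilon/\sqrt{\epsilon\epsilon'}=dt$. This shows that $\mathcal Z$ is continuous for $\omega\ne0$.

**Low frequency.** Setting $\omega=0$ in Eq. (S12) gives Eq. (9).

For small $\omega$, symmetry gives $\Phi(\epsilon,\epsilon')=\Phi(\bar\epsilon,\bar\epsilon)+O(\omega^2)$. The weight $G^2/(d^2\sqrt{\epsilon\epsilon'})$ equals $\sqrt{\bar\epsilon^2-\omega^2/4}$ in case (i) and $\bar\epsilon^2/\sqrt{\bar\epsilon^2-\omega^2/4}$ in case (ii).

For $\bar\epsilon\ge|\omega|$, both weights equal $\bar\epsilon+\eta\,\omega^2/8\bar\epsilon+O(\omega^4/\bar\epsilon^3)$. The region $\bar\epsilon<|\omega|$ contributes $O(\omega^2)$. Integrating, with $\Phi(0,0)=2\int dp\,(f_p\bar f_p)^2$, gives Eq. (10) and continuity at $\omega=0$.

For a constant scattering kernel, the Onsager coefficient of Ref. [6] reduces to

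$$
\zeta_{\rm GHD}=\frac{d^2}{4T}\int dp\,dp'\,\rho_p\bar f_p\,\rho_{p'}\bar f_{p'}\,|v_p-v_{p'}|\,(p-p')^2,
$$

with $\rho_p=(1-nd)f_p/2\pi$ and $v_p=p/(1-nd)$. This equals Eq. (9).

**Low temperature, cases (i) and (iii).** The integral in Eq. (S12) can be written as

$$
\int_{p_1>p_2}dp_1\,dp_2\,\frac{2G^2}{k'}\prod_{i=1}^4w_{p_i}.
$$

We have $w_p\le e^{-\beta|p^2/2-\mu|/2}$ and $G^2/k'\le a^2k^2k'$. These bounds confine $p_1$ and $p_2$ to within $O(T)$ of the Fermi points and justify dominated convergence. Pairs at the same Fermi point are suppressed by $k^2=O(T^2)$.

For $p_1\approx k_F$ and $p_2\approx-k_F$, each particle gains the energy $\omega/2$. With $x=\beta\omega$, each Fermi point contributes

$$
\frac T{k_F}\int\frac{ds}{4\cosh\frac s2\,\cosh\left(\frac s2+\frac x4\right)}=\frac T{k_F}\,\frac{x}{4\sinh(x/4)}.
$$

Using $(1-na)k_F=\pi n$, we obtain

$$
\mathcal Z\simeq\frac{n\,G(k_F,k_F)^2}{4\pi k_F^4}\;\omega\coth\frac{\omega}{4T},
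$$

which gives Eq. (5).

For $T\to0$ at fixed $\omega>0$, take $Q,k,k'>0$ in Eq. (3) and multiply by eight. The occupation factors then impose $Q/2<\min(k_F-k,\,k'-k_F)$. Integrating over $Q$ and $k'$ gives Eq. (6).

**Low temperature, case (ii).** Here $\mu\simeq-T^2/2n_*^2$. The moments $m_j=\int dp\,|p|^jf_p\bar f_p$ follow from $f\bar f=T\partial_\mu f$:

$$
m_0\simeq\frac{2\pi n_*^3}{T},\qquad m_1\simeq4n_*^2,\qquad m_2=2\pi Tn_*,\qquad m_3=-4T^2\ln\left(1-e^{\beta\mu}\right).
$$

We use the inequality

$$
\big|\,|p-p'|^3-|p|^3-|p'|^3\big|\le3p^2|p'|+3|p|\,p'^2.
$$

The double integral in Eq. (9) is then

$$
2m_0m_3+O(m_1m_2)=16\pi Tn_*^3\left[\ln(n_*^2/T)+O(1)\right],
$$

which gives Eq. (7).

**High temperature.** To leading order in the fugacity $z=n_*\sqrt{2\pi/T}$, one has $\Phi=2z^2\sqrt{\pi T}\,e^{-y\cosh t}$. The amplitude $G^2$ is $(d\omega/2)^2\sinh^2t$ in case (i) and $(d\omega/2)^2\cosh^2t$ in case (ii). The integrals

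$$
\int_0^\infty dt\,\sinh^2t\;e^{-y\cosh t}=\frac{K_1(y)}y,\qquad\int_0^\infty dt\;e^{-y\cosh t}=K_0(y)
$$

then give Eq. (8).
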